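\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,stmaryrd,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\td}{\tilde{\delta}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dCE}{\mathrm{d}_{\mathrm{CE}}}
\newcommand{\pr}{\mathrm{p}}
\newcommand{\al}{^{\mathrm{a}}}
\newcommand{\TA}{\mathbb{T}^\ast\!\cA}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\dsq}[1]{\llbracket #1\rrbracket}
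\newcommand{\dSN}[1]{\{\!\!\{#1\}\!\!\}_{\mathrm{SN}}}
\newcommand{\om}[1]{\stackrel{#1}{\check{\dots}}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{m}

\begin{document}

\title[dP(v) cohomology from Lie algebra cohomology]
{Double Poisson (vertex) algebra cohomology\\ from Lie algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fairon and Valeri attached a cochain complex to every double Poisson algebra,
and basic, reduced and variational complexes to every double Poisson vertex
algebra. They also related their theory to the commutative one on representation
algebras. We give a single short proof of these results, in their original
generality. Once free test variables are adjoined to the algebra, the
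differentials become restrictions of the Chevalley--Eilenberg differential of an
ordinary Lie algebra. That they preserve the Leibniz rules, square to zero and
commute with traces is then inherited from Lie theory. The comparison with the
complex of Pichereau and Van de Weyer and the quasi-Poisson case follow in the
same way.
\end{abstract}

\maketitle

\section*{Introduction}

According to the Kontsevich--Rosenberg principle \cite{KR}, a geometric structure
on an associative algebra should give rise to the classical structure of the same
name on all its representation schemes. Double Poisson algebras \cite{VdB} and
double Poisson vertex algebras (dPVA) \cite{DSKV} pass this test. The two main
results of the memoir \cite{FV} by Fairon and Valeri provide them with cohomology
theories that pass it too. The aim of this note is a simpler proof of both.

\subsection*{The Poisson case}
Pichereau and Van de Weyer \cite{PV} defined a cohomology for the double Poisson
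brackets that come from a noncommutative bivector; see also \cite{Ch}. For an
arbitrary double Poisson bracket, Fairon and Valeri write down an operator on Van
den Bergh's $n$-brackets. They prove that it is a square-zero differential
\cite[Thm.~4.3]{FV}, that the complex of \cite{PV} maps to theirs
\cite[Thm.~4.6]{FV}, and that theirs maps to the Poisson complex of each
representation algebra \cite[Thm.~7.8]{FV}.

\subsection*{The Poisson vertex case}
For a dPVA they construct the basic and reduced complexes
\cite[\S\S9.4--9.5]{FV} and the variational complex \cite[\S10.3]{FV}, together
with a morphism from the reduced to the variational one \cite[\S10.6]{FV}.
Compatibility with representation algebras is proved for the variational complex
\cite[Thm.~13.4]{FV} and stated without proof for the other two.

\subsection*{Relating the two cases}
In \cite{FV} these statements are verified one at a time, by expanding both sides
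and matching terms. Zheng and Tan \cite{ZT} obtain the differentials on
$n$-brackets and on $n$-fold $\lambda$-brackets from graded Lie brackets on these
spaces; we know their work only through the account in \cite{FV}. For double Lie
algebras, where there is neither a product nor a derivation, Xu and Bai \cite{XB}
establish the graded Jacobi identity of such a bracket by analysing three-fold
compositions, and they relate it to a Koszul resolution. In all these approaches
a new quadratic identity has to be proved.

We avoid this step. Let $\cR$ be obtained from the given algebra $\cV$ by freely
adjoining test variables $\theta$, and let $\g$ be the quotient of $\cR$ by
commutators and total derivatives. A double Poisson (vertex) bracket makes $\g$ an
ordinary Lie algebra acting on $\cR$. We construct embeddings
\[
\tG(\cV)\hookrightarrow C_{\mathrm{CE}}(\g,\cR),\qquad
C(\cV)\hookrightarrow C_{\mathrm{CE}}(\g,\g)
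\]
of the basic and variational complexes into Chevalley--Eilenberg complexes. They
are injective because a cochain can be read off from its values on the elements
$\tint a\theta$. Matching the differentials takes one substitution, which is
linear in the bracket and involves no cancellation. The Leibniz rules are
preserved because a commutator of derivations is a derivation. The map from the
reduced to the variational complex is induced by $\cR\to\g$, and representation
algebras are reached by replacing each $\theta$ with a generic matrix. The Poisson
and vertex cases are treated simultaneously, and no result of \cite{FV,ZT,XB} is
used.

Several ingredients are borrowed. The Lie bracket on an algebra modulo commutators
is that of \cite[\S2.4]{VdB} and \cite{DSKV}. Our polyvectors are a multilinear
version of Crawley-Boevey's $H_0$-Poisson structures \cite{CB}. Reading $\lambda$
as the derivative of a test function underlies the comparison of conformal and Lie
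algebra cohomology in \cite{BKV}, and noncommuting test variables appear in
\cite{OS}. Cyclic words also encode double brackets in the theory of
pre-Calabi--Yau algebras \cite{IKV,LV}. A free product with an algebra of
constants is used in \cite{TZ} to produce integrable hierarchies. A different
reduction of double structures to classical ones, through twisted commutative
algebras, is developed in \cite{GS,Sa}. What we add is the pair of embeddings
above and the resulting proof.

\subsection*{Outline of the paper}
In Section~\ref{S1} we turn cochains into alternating maps on $\g$. In
Section~\ref{S2} we construct all the complexes (Theorem~\ref{T:main}). In
Section~\ref{S3} we pass to representation algebras (Theorem~\ref{T:rep}),
including the basic and reduced cases. Sections~\ref{S4} and~\ref{S5} contain the
comparison with \cite{PV} and the quasi-Poisson case. We do not revisit the
explicit computations of cohomology in \cite{FV}, nor its chapters on gauged
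complexes and jets.

\section{Set up and preliminary results}\label{S1}

The field $\kk$ has characteristic zero. Algebras are associative and unital, and
need not be finitely generated. We fix a differential algebra $(\cV,\partial)$ and
write $\tint:\cV\to\cV_\sharp=\cV/([\cV,\cV]+\partial\cV)$ for the quotient map;
the same notation is used for other algebras. We put
$\sigma(c_1\otimes\dots\otimes c_n)=c_n\otimes c_1\otimes\dots\otimes c_{n-1}$,
denote the multiplication by $\mult$, and often omit summation signs in tensors.

\subsection{Cochains and brackets}
We say that a linear map
$\cV^{\otimes n}\to\cV^{\otimes(n+1)}[\lambda_1,\dots,\lambda_n]$ is of
\emph{basic type}, and that a linear map
$\cV^{\otimes n}\to\cV^{\otimes n}[\lambda_1,\dots,\lambda_{n-1}]$, $n\geq1$, is of
\emph{bracket type}. For $F$ of bracket type, set
\[
(\rho F)(a_1,\dots,a_n)=\big|_{\lambda_n=\lambda_n^\dagger}\,
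\sigma F_{\lambda_2,\dots,\lambda_n}(a_2,\dots,a_n,a_1),\qquad
\Cyc F=\sum_{s=0}^{n-1}(-1)^{(n-1)s}\rho^sF,
\]
where $\lambda_n^\dagger=-\lambda_1-\dots-\lambda_{n-1}-\partial$ acts on the
coefficients. We call $F$ \emph{skewsymmetric} if $\rho F=(-1)^{n-1}F$.

\begin{definition}[\cite{DSKV,FV}]\label{D:coch}
A \emph{basic $n$-cochain} is a map $X$ of basic type such that, in the $i$-th
argument for each $i$,
\begin{equation}\label{E:ax}
\begin{aligned}
X(\dots,\partial a,\dots)&=-\lambda_iX(\dots,a,\dots),\\
X(\dots,bc,\dots)&=X_{\lambda_i+x}(\dots,b,\dots)\star(|_{x=\partial}\,c)
+(|_{x=\partial}\,b)\star X_{\lambda_i+x}(\dots,c,\dots).
\end{aligned}
\end{equation}
Here $c$ multiplies the $i$-th tensor factor on the right, and $b$ multiplies the
$(i+1)$-th on the left. Basic cochains form a graded algebra $\tG(\cV)$, with
$\tG^0(\cV)=\cV$: in $XY$, the last tensor factor of $X(a_1,\dots,a_n)$ is
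multiplied by the first one of $Y(a_{n+1},\dots)$. Put
$\partial X=(\lambda_1+\dots+\lambda_n+\partial)X$. The \emph{reduced} space
$\Gamma(\cV)$ is the quotient of $\tG(\cV)$ by $\partial\tG(\cV)$ and the span of
graded commutators.

An \emph{$n$-fold $\lambda$-bracket} is a skewsymmetric map $Q$ of bracket type
such that $a\mapsto Q(-,\dots,-,a)$ is a derivation $\cV\to\tG^{n-1}(\cV)$
commuting with $\partial$. These form the space $C^n(\cV)$, and
$C^0(\cV)=\cV_\sharp$. The word \emph{cochain} will cover both notions. A cochain
is \emph{$B$-linear}, for a subalgebra $B$, if it vanishes whenever an argument
lies in $B$.
\end{definition}

\begin{convention}\label{Conv}
By the \emph{Poisson case} we mean the text obtained by deleting $\partial$, the
variables $\lambda_i$ and $x$, and the conditions on derivatives, such as the first
line of \eqref{E:ax}. All statements and proofs below hold in both cases. In the
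Poisson case we write $\cA$ for $\cV$; then $C(\cA)$ is the space
$\widehat{\mathrm{BR}}(\cA)$ of \cite{FV}.
\end{convention}

\subsection{Operations from test variables}
Let $\Theta$ be the free differential algebra on an infinite set of
\emph{letters}. The symbols $\theta_1,\theta_2,\dots$ always denote arbitrary
distinct letters. Put
\[
\cR=\cV\ast_\kk\Theta,\qquad \g=\cR_\sharp .
\]
The space $\cR$ is graded by words in the letters, derivatives being ignored, and
$\g$ is graded by cyclic words. The component of degree $\theta_1\cdots\theta_n$ is
called the \emph{ordered component}.

\begin{lemma}\label{L:test}
If $r\in\cR$ does not involve the letter $\theta$ and $\tint r\theta=0$, then $r=0$.
\end{lemma}
\begin{proof}
On the part of $\cR$ of degree one in $\theta$, the linear map
$u\,\partial^p(\theta)\,v\mapsto(-\partial)^p(vu)$ kills commutators and total
derivatives. It sends $r\theta$ to $r$.
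\end{proof}

For $C=c_1\otimes\dots\otimes c_{n+1}\,\lambda_1^{p_1}\cdots\lambda_n^{p_n}$ and
$r_k\in\cR$, write
\[
C\langle r_1,\dots,r_n\rangle
=c_1\,\partial^{p_1}(r_1)\,c_2\cdots\partial^{p_n}(r_n)\,c_{n+1}.
\]
Denote $r\otimes a\in\cR\otimes\cV$ by $r\,Da$. We evaluate a map $F$ on elements
$\omega_k=r_k\,Da_k$ by
\begin{equation}\label{E:eval}
F(\omega_1,\dots,\omega_n)=
\begin{cases}
F(a_1,\dots,a_n)\langle r_1,\dots,r_n\rangle\in\cR&\text{(basic type)},\\
\tint F(a_1,\dots,a_n)\langle r_1,\dots,r_{n-1}\rangle\,r_n\in\g&\text{(bracket type)}.
\end{cases}
\end{equation}
For $r_k=\theta_k$ this value determines $F(a_1,\dots,a_n)$, by freeness and
Lemma~\ref{L:test}. Rotating the word and integrating by parts gives
\begin{equation}\label{E:rho}
(\rho F)(\omega_1,\dots,\omega_n)=F(\omega_2,\dots,\omega_n,\omega_1).
\end{equation}
In particular $\Cyc F$ is skewsymmetric. Let $\Omega$ be the quotient of
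$\cR\otimes\cV$ by the relations
\begin{equation}\label{E:rel}
r\,D(bc)=cr\,Db+rb\,Dc,\qquad r\,D(\partial a)=-(\partial r)\,Da .
\end{equation}

\begin{lemma}\label{L:dict}
Let $F$ be of basic type, or skewsymmetric of bracket type. Then $F$ is a cochain
if and only if \eqref{E:eval} respects \eqref{E:rel} in each argument. It suffices
to check this for $r_k=\theta_k$.
\end{lemma}
\begin{proof}
Evaluation turns $\lambda_i$ into $\partial$ acting on $r_i$, and it turns
$\lambda_i+x$ in \eqref{E:ax} into $\partial$ acting on $cr_i$ or $r_ib$. So it
turns \eqref{E:ax} into \eqref{E:rel}. For the last argument of a map of bracket
type, use $\tint bur=\tint urb$ and $\tint(\partial u)r=-\tint u\,\partial r$.
The converse holds because evaluation on letters is injective.
\end{proof}

Define $D:\g\to\Omega$, for $a_k\in\cV$ and $w_k\in\Theta$, by
\[
D\tint a_1w_1\cdots a_mw_m
=\sum_{k=1}^m(w_ka_{k+1}\cdots a_mw_m\,a_1w_1\cdots a_{k-1}w_{k-1})\,Da_k .
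\]
The right-hand side is compatible with merging adjacent factors by the first
relation in \eqref{E:rel}, vanishes on $\partial\cR$ by the second, and is invariant
under rotation. Hence $D$ is well defined.

\subsection{Polyvectors}
A \emph{vector field} is a derivation of $\cR$ that commutes with $\partial$ and
vanishes on $\Theta$. By restriction, this is the same as a derivation $\cV\to\cR$
commuting with $\partial$. Vector fields are closed under commutators and act on
$\g$. If $Df=\sum r\,Da$, then $\xi(f)=\sum\tint\xi(a)r$. By Lemma~\ref{L:test}, a
vector field is determined by its values on the elements $\tint a\theta$, even if
finitely many letters $\theta$ are excluded.

\begin{definition}
An alternating multilinear map $c:\g^n\to\g$ is a \emph{polyvector} if each
$c(f_1,\dots,f_{n-1},-)$ is induced by a vector field. An alternating multilinear
map $c:\g^n\to\cR$ is a \emph{polyvector} if $\tint c(-,\dots,-)z$ is one for every
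letter $z$.
\end{definition}

Let $\Alt$ be the signed sum over all permutations of the arguments, without
normalisation. Put $F\al=\Alt F$ for $F$ of basic type and $F\al=\frac1n\Alt F$ for
$F$ skewsymmetric of bracket type. In the latter case, by \eqref{E:rho}, $F\al$ is
the signed sum over permutations of the first $n-1$ arguments only. In both cases,
if each $r_k$ has degree $\theta_k$, the ordered component of
$F\al(\omega_1,\dots,\omega_n)$ is $F(\omega_1,\dots,\omega_n)$. For a cochain $F$,
Lemma~\ref{L:dict} allows us to define
\[
\widehat F(f_1,\dots,f_n)=F\al(Df_1,\dots,Df_n),\qquad f_k\in\g .
\]
For $n=0$ we use the natural maps $\cV\to\cR$ and $\cV_\sharp\to\g$, which are split
by sending the letters to zero. A \emph{test tuple} is a tuple
$f_k=\tint a_k\theta_k$. For such a tuple we write $\omega_k=\theta_k\,Da_k$, which
represents $Df_k$.

\begin{proposition}\label{P:poly}
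\begin{enumerate}[(a)]
\item If $F$ is a cochain, then $\widehat F$ is a polyvector, and its values on
test tuples determine $F$.
\item Let $F$ be of basic type, or skewsymmetric of bracket type. If a polyvector
$c$ satisfies $c(f_1,\dots,f_n)=F\al(\omega_1,\dots,\omega_n)$ on all test tuples,
then $F$ is a cochain and $c=\widehat F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n\geq1$. For bracket type put $G=F\al$. For basic type put $G=\tint F\al z$ and
replace $c$ by $\tint cz$, where $z$ ranges over the letters; by
Lemma~\ref{L:test} nothing is lost. Fix
$\omega_1,\dots,\omega_{n-1}\in\cR\otimes\cV$. Rotating and integrating by parts,
we find a linear map $\xi:\cV\to\cR$ with
\[
G(\omega_1,\dots,\omega_{n-1},r\,Da)=\tint\xi(a)\,r\qquad\text{for all }r\in\cR,\ a\in\cV .
\]
By Lemma~\ref{L:test}, this expression respects \eqref{E:rel} if and only if $\xi$
is a vector field. This proves the first claim in (a). The second follows by
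taking the ordered component.

In (b), take $\omega_k=\theta_k\,Da_k$ for $k<n$. By Lemma~\ref{L:test}, applied
with a new letter $\theta_n$, the map $\xi$ is the vector field inducing
$c(f_1,\dots,f_{n-1},-)$. So, on letters, $F\al$ respects \eqref{E:rel} in its last
argument, and hence in every argument. Taking ordered components and using
Lemma~\ref{L:dict}, we see that $F$ is a cochain. Now $c-\widehat F$ is a polyvector
vanishing on test tuples. Since a vector field is determined by its values on the
$\tint a\theta$, we may replace the entries of a test tuple by arbitrary elements of
$\g$, one at a time. Thus $c=\widehat F$.
\end{proof}

\begin{lemma}\label{L:key}
Let $Q\in C^n(\cV)$, $n\geq1$. For a test tuple, write
$Q(a_1,\dots,a_n)\langle\theta_1,\dots,\theta_{n-1}\rangle\theta_n=c_1r$, where
$c_1$ is the first tensor factor of $Q(a_1,\dots,a_n)$. Then
\[
D\widehat Q(f_1,\dots,f_n)=\Alt(r\,Dc_1).
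\]
\end{lemma}
\begin{proof}
The space $\Omega$ is graded by words, and $D$ sends a cyclic word to its rotations.
So the ordered component of the left-hand side comes only from the ordered
component $\tint c_1r$ of $\widehat Q(f_1,\dots,f_n)$, and it equals $r\,Dc_1$. The
other components are obtained by permuting the test tuple.
\end{proof}

\section{The differentials and definition of the cohomologies}\label{S2}

\subsection{Main statement}
Fix $P=\dsq{-_\lambda-}\in C^2(\cV)$. We recall three operators from \cite{FV}. For
$X\in\tG^n(\cV)$,
\begin{equation}\label{E:delta}
\begin{aligned}
(\td X)(a_1,\dots,a_{n+1})={}&\sum_{s=1}^{n+1}(-1)^{s+1}
\dsq{{a_s}_{\lambda_s}X(a_1,\om{s},a_{n+1})}_{(s)}\\
&+\sum_{s=1}^n(-1)^sX^{(s)}(a_1,\dots,\dsq{{a_s}_{\lambda_s}a_{s+1}},\dots,a_{n+1}).
\end{aligned}
\end{equation}
Each $a_k$ keeps its variable $\lambda_k$. In the first sum the bracket acts on the
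$s$-th tensor factor. In the second, $X^{(s)}(\dots,c'\otimes c'',\dots)$ is
$X(\dots,c',\dots)$, taken with $s$-th variable $\lambda_s+x+\lambda_{s+1}$, and with
$|_{x=\partial}\,c''$ inserted after the $s$-th tensor factor.

For brackets of arities $m,n\geq1$, put
$Q\diamond Q'=(Q\otimes\Id^{\otimes(n-1)})\circ(\Id^{\otimes(m-1)}\otimes Q')$, the
variables of $Q'$ being $\lambda_m,\dots,\lambda_{m+n-2}$. Then, for $a\in\cV$ and
$Q\in C^n(\cV)$,
\begin{equation}\label{E:d}
\dd\tint a=-\mult\dsq{a_\lambda-}|_{\lambda=0},\qquad
\dd Q=\Cyc\big(Q\diamond P+(-1)^nP\diamond Q\big).
\end{equation}
In the Poisson case this is the operator $\widehat{\dd}$ of \cite[Def.~4.1]{FV}. For
the vertex case see \cite[\S10.5]{FV} and Remark~\ref{R:exp} below.

Finally, for $X\in\tG^n(\cV)$ with $n\geq1$, let $X^\flat$ be obtained from $X$ by
applying $c_1\otimes\dots\otimes c_{n+1}\mapsto c_{n+1}c_1\otimes c_2\otimes\dots\otimes c_n$
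and setting $\lambda_n=\lambda_n^\dagger$. Put $\pr X=\Cyc X^\flat$, which is $n$
times the projection operator of \cite[\S10.6]{FV}. In degree zero put $\pr=\tint$.

The bracket $P$ makes $\cV$ a dPVA when the \emph{Jacobi identity}
\begin{equation}\label{E:Jac}
\dsq{a_\lambda\dsq{b_\mu c}}_L-\dsq{b_\mu\dsq{a_\lambda c}}_R
-\dsq{\dsq{a_\lambda b}_{\lambda+\mu}c}_L=0
\end{equation}
holds \cite{DSKV}. Its three terms are precisely those of $(\td X)(a,b)$ for
$X=\td c=\dsq{-_\lambda c}$. In the Poisson case, by skewsymmetry of $P$, they are
also the three terms of Van den Bergh's triple bracket $\Cyc(P\diamond P)$, so
\eqref{E:Jac} says that $P$ is a double Poisson bracket.

\begin{theorem}[Fairon--Valeri]\label{T:main}
The following hold both in the vertex case and in the Poisson case.
\begin{enumerate}[(a)]
\item We have $\td\,\tG^n(\cV)\subset\tG^{n+1}(\cV)$ and
$\dd\,C^n(\cV)\subset C^{n+1}(\cV)$. If $P$ and $Q$ are $B$-linear, so is $\dd Q$.
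\item If $P$ satisfies the Jacobi identity, then $\td^2=0$ and $\dd^2=0$.
\item The map $\td$ is an odd derivation commuting with $\partial$, so it descends
to $\Gamma(\cV)$. The map $\pr$ induces a map $\Gamma^n(\cV)\to C^n(\cV)$, and
$\pr\,\td=(-1)^n\dd\,\pr$ in degree $n$.
\end{enumerate}
\end{theorem}

The cohomologies of $\tG(\cV)$, $\Gamma(\cV)$ and $C(\cV)$ are the basic, reduced and
variational dPVA cohomologies. In the Poisson case, the $B$-linear part of $C(\cA)$
defines the completed double Poisson cohomology.

\subsection{Relation to the Chevalley--Eilenberg differential}
We use the standard operations on alternating maps \cite{CE,NR}. Let $c$ and $c'$ be
alternating maps on $\g$ of degrees $k$ and $l$. Let $\zeta$ be one of degree $m$
with values in vector fields, and $b$ one of degree $n$ with values in $\g$. Set
\begin{align*}
c\wedge c'&=\tfrac1{k!\,l!}\Alt\,c(f_1,\dots,f_k)\,c'(f_{k+1},\dots),\\
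\zeta\wedge c&=\tfrac1{m!\,k!}\Alt\,\zeta(f_1,\dots,f_m)\big(c(f_{m+1},\dots)\big),\\
c\circ b&=\tfrac1{(k-1)!\,n!}\Alt\,c\big(f_1,\dots,f_{k-1},b(f_k,\dots)\big),
\end{align*}
with $c\circ b=0$ if $k=0$. Inserting $b$ in the first argument instead gives
$\iota_bc=(-1)^{(k-1)(n-1)}c\circ b$. On $\cR$-valued maps, $\zeta\wedge-$ and
$\iota_b$ are derivations of the wedge product, of degrees $m$ and $n-1$.

Put $[f,g]=\widehat P(f,g)$, and let $\xi_f$ be the vector field inducing $[f,-]$.
Explicitly, $\xi_f(b)=\sum\dsq{a_\lambda b}\langle r\rangle$ if $Df=\sum r\,Da$. For
$c$ with values in $\cR$ or in $\g$, let $\dCE c=\xi\wedge c-\iota_{\widehat P}\,c$,
that is,
\begin{equation}\label{E:CE}
\begin{aligned}
(\dCE c)(f_1,\dots,f_{n+1})={}&\sum_i(-1)^{i+1}\xi_{f_i}c(f_1,\om{i},f_{n+1})\\
&+\sum_{i<j}(-1)^{i+j}c([f_i,f_j],f_1,\om{i}\,\om{j},f_{n+1}).
\end{aligned}
\end{equation}
The Jacobi identity is not assumed yet.

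\begin{lemma}\label{L:closed}
If $c$ is a polyvector, so is $\dCE c$.
\end{lemma}
\begin{proof}
Since $\dCE\tint cz=\tint(\dCE c)z$ for every letter $z$, we may assume that $c$
takes values in $\g$. Let $\zeta(f_1,\dots,f_{n-1})$ be the vector field inducing
$c(f_1,\dots,f_{n-1},-)$. By \eqref{E:CE}, the map $(\dCE c)(f_1,\dots,f_n,-)$ is
induced by the vector field
\begin{equation}\label{E:eta}
\begin{aligned}
\eta={}&\sum_{i\leq n}(-1)^{i+1}\big[\xi_{f_i},\zeta(f_1,\om{i},f_n)\big]
+(-1)^{n+1}\xi_{c(f_1,\dots,f_n)}\\
&+\sum_{i<j\leq n}(-1)^{i+j}\zeta([f_i,f_j],f_1,\om{i}\,\om{j},f_n).
\end{aligned}
\end{equation}
\end{proof}

\begin{proposition}\label{P:CE}
Let $X\in\tG^n(\cV)$ and $Q\in C^n(\cV)$. Then $\td X$ and $\dd Q$ are cochains, and
\[
\widehat{\td X}=\dCE\widehat X,\qquad \widehat{\dd Q}=(-1)^n\,\dCE\widehat Q .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{L:closed} and Proposition~\ref{P:poly}, it suffices to show that
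$\dCE\widehat X=(\td X)\al$ and $\dCE\widehat Q=(-1)^n(\dd Q)\al$ on test tuples.

We start with $X$. We have
$\xi\wedge\widehat X=\Alt\,\xi_{f_1}X(\omega_2,\dots,\omega_{n+1})$. The derivation
$\xi_{f_1}$ kills the letters and acts on the $n+1$ tensor factors of
$X(a_2,\dots,a_{n+1})$ in turn. When it acts on the $s$-th one, it places $\theta_1$
after $s-1$ other letters, and renumbering the arguments in order costs
$(-1)^{s-1}$. This gives the first sum in \eqref{E:delta}.

Next, write $\dsq{{a_s}_\lambda a_{s+1}}=c'\otimes c''\lambda^p$ and
$\omega_{s,s+1}=\partial^p(\theta_s)\,c''\,\theta_{s+1}\,Dc'$. By Lemma~\ref{L:key},
$D[f_s,f_{s+1}]$ is the alternation of $\omega_{s,s+1}$ in its two indices. Sorting
the terms of $\iota_{\widehat P}\widehat X$ by the argument of $X$ that receives the
bracket, we get
\[
-\iota_{\widehat P}\widehat X
=\sum_{s=1}^n(-1)^s\Alt X(\omega_1,\dots,\omega_{s-1},\omega_{s,s+1},\omega_{s+2},\dots,\omega_{n+1}).
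\]
The $s$-th variable of $X$ acts as $\partial$ on the product
$\partial^p(\theta_s)\,c''\,\theta_{s+1}$, that is, as $\lambda_s+x+\lambda_{s+1}$. So
this is the second sum in \eqref{E:delta}.

We turn to brackets. Let $Q',Q''$ have arities $k,l\geq1$, and let $c_1r$ be attached
to $Q''$ and $(f_k,\dots,f_{k+l-1})$ as in Lemma~\ref{L:key}. That lemma gives
\[
\widehat{Q'}\circ\widehat{Q''}
=\Alt Q'(\omega_1,\dots,\omega_{k-1},r\,Dc_1)
=\Alt\,(Q'\diamond Q'')(\omega_1,\dots,\omega_{k+l-1}),
\]
where the alternations in the first $k-1$ and the last $l$ arguments have absorbed
the factorials. By \eqref{E:rho}, the right-hand side is $(\Cyc(Q'\diamond Q''))\al$.
Since $\dCE\widehat Q=\widehat P\circ\widehat Q+(-1)^n\widehat Q\circ\widehat P$, this
settles the case $n\geq1$. For $Q=\tint a$, the map $\dCE\widehat Q$ is induced by
$-\xi_{\widehat Q}$. As $D\widehat Q=1\,Da$, this vector field sends $b$ to
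$-\mult\dsq{a_\lambda b}|_{\lambda=0}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
We use throughout that $F\mapsto\widehat F$ is injective.

(a) The inclusions are part of Proposition~\ref{P:CE}. If $P$ and $Q$ are
$B$-linear, all the vector fields in \eqref{E:eta}, for $c=\widehat Q$, vanish on
$B$. On a test tuple, the ordered component of $\eta(a)$ is
\begin{equation}\label{E:ord}
(-1)^n(\dd Q)(a_1,\dots,a_n,a)\langle\theta_1,\dots,\theta_n\rangle .
\end{equation}
So $\dd Q$ vanishes when its last argument lies in $B$, and skewsymmetry deals with
the other arguments.

(b) The Jacobi identity says that $\td^2c=0$ for $c\in\cV$. By
Proposition~\ref{P:CE},
\[
\big([\xi_f,\xi_g]-\xi_{[f,g]}\big)(c)=(\dCE^2c)(f,g)=0,\qquad f,g\in\g .
\]
A vector field vanishing on $\cV$ is zero, so $[\xi_f,\xi_g]=\xi_{[f,g]}$. Hence $\g$
is a Lie algebra, $\cR$ is a $\g$-module, and $\dCE^2=0$ by \cite{CE}.
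Proposition~\ref{P:CE} now gives $\td^2=0$ and $\dd^2=0$.

(c) We have $\widehat{XY}=\widehat X\wedge\widehat Y$ and
$\widehat{\partial X}=\partial\circ\widehat X$, while $\dCE$ is an odd derivation
commuting with $\partial$. This proves the first claim. Next,
$X^\flat(\omega_1,\dots,\omega_n)=\tint X(\omega_1,\dots,\omega_n)$. Therefore $\pr X$
is a bracket by Lemma~\ref{L:dict}, and
\begin{equation}\label{E:p}
\widehat{\pr X}=\tint\widehat X .
\end{equation}
It remains to note that $\tint$ kills total derivatives and graded commutators for
$\wedge$, and commutes with $\dCE$. \qed

\begin{remark}\label{R:exp}
In \cite[\S10.3]{FV} the vertex differential is first introduced by an expanded
formula. To recover it, read off the ordered component \eqref{E:ord} of
$\eta(a_{n+1})$ from \eqref{E:eta} and Lemma~\ref{L:key}. In the notation of
\cite[\S10.2]{FV},
\begin{align*}
(-1)^n(\dd Q)(a_1,\dots,a_{n+1})={}&\sum_{s=1}^n(-1)^{s+1}
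\dsq{{a_s}_{\lambda_s}Q(a_1,\om{s},a_{n+1})}_{(s)}\\
&+\sum_{s=1}^n(-1)^sQ(a_1,\dots,\dsq{{a_s}_{\lambda_s}a_{s+1}},\dots,a_{n+1})_L\\
&-Q(a_2,\dots,a_n,\dsq{{a_1}_{\lambda_1}a_{n+1}})_R\\
&+(-1)^{n+1}\dsq{Q(a_1,\dots,a_n)_{\lambda_1+\dots+\lambda_n}a_{n+1}}_L .
\end{align*}
Indeed, the products $\xi_{f_i}\zeta$ give the first line. The products
$\zeta\xi_{f_i}$ contribute only for $i=n$ and $i=1$, giving the term $s=n$ of the
second line and the third line. The sum over $i<j$ contributes only for $j=i+1$,
giving the rest of the second line. The last line comes from
$\xi_{c(f_1,\dots,f_n)}$.
\end{remark}

\section{Induced cohomologies on representation algebras}\label{S3}

\subsection{Main statement}
Let $V=\cV_N$ be the commutative differential algebra generated by symbols $a_{ij}$,
$1\leq i,j\leq N$, linear in $a\in\cV$, with $(ab)_{ij}=\sum_ka_{ik}b_{kj}$,
$1_{ij}=\delta_{ij}$ and $\partial(a_{ij})=(\partial a)_{ij}$. The group $G=\Gl_N$
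acts by conjugation. In the Poisson case we also allow a base $B=\oplus_s\kk e_s$ of
orthogonal idempotents. The matrices of the $e_s$ are then set equal to fixed block
projectors, $G$ is their centraliser, and all cochains are $B$-linear.

The commutative spaces $\tG^n(V)$ and $C^n(V)$ consist of the linear maps from
$V^{\otimes n}$ to $V[\lambda_1,\dots,\lambda_n]$, respectively to its quotient by the
image of $\partial+\lambda_1+\dots+\lambda_n$, that are alternating in the pairs
$(u_k,\lambda_k)$ and satisfy \eqref{E:ax} with $\star$ the product of $V$. A
$\lambda$-bracket $\{-_\lambda-\}\in C^2(V)$ defines on both the operator
\begin{equation}\label{E:dN}
\begin{aligned}
(\dd_Nc)(u_1,\dots,u_{n+1})={}&\sum_i(-1)^{i+1}\{{u_i}_{\lambda_i}c(u_1,\om{i},u_{n+1})\}\\
&+\sum_{i<j}(-1)^{i+j}c_{\lambda_i+\lambda_j,\dots}
(\{{u_i}_{\lambda_i}u_j\},u_1,\om{i}\,\om{j},u_{n+1}).
\end{aligned}
\end{equation}
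For a Poisson vertex algebra, $\dd_N$ makes $\tG(V)$,
$\Gamma(V)=\tG(V)/\partial\tG(V)$ and $C(V)$ into complexes \cite{DSK}. In the Poisson
case $C(V)$ is the space of skewsymmetric multiderivations, and $\dd_N$ is the
Schouten bracket with a biderivation, so it preserves $C(V)$ even without the Jacobi
identity.

We write $(c_1\otimes\dots\otimes c_n)_{i_1j_1,\dots,i_nj_n}=\prod_k(c_k)_{i_kj_k}$.
Recall that for a dPVA the formula
$\{{a_{ij}}_\lambda b_{kl}\}=\dsq{a_\lambda b}_{kj,il}$ makes $V$ a Poisson vertex
algebra \cite{DSKV}, and likewise in the Poisson case \cite[\S7.5]{VdB}.

\begin{theorem}\label{T:rep}
There are linear maps $\tr:C^n(\cV)\to C^n(V)^G$ and $\tr:\tG^n(\cV)\to\tG^n(V)^G$,
given for $n=0$ by $a\mapsto\sum_ia_{ii}$, and on generators
$(a^1_{i_1j_1},\dots,a^n_{i_nj_n})$ by
\begin{align*}
\tr Q&=\sum_{\tau\in S_{n-1}}\sgn(\tau)\,
Q(a^{\tau(1)},\dots,a^{\tau(n-1)},a^n)_{i_nj_{\tau(1)},\,i_{\tau(1)}j_{\tau(2)},\dots,\,i_{\tau(n-1)}j_n},\\
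\tr X&=\sum_{\tau\in S_n}\sgn(\tau)\sum_{k=1}^N
X(a^{\tau(1)},\dots,a^{\tau(n)})_{kj_{\tau(1)},\,i_{\tau(1)}j_{\tau(2)},\dots,\,i_{\tau(n)}k},
\end{align*}
where each $a^k$ keeps its variable $\lambda_k$. Let $P$ be a dPVA bracket or, in the
Poisson case, any double bracket. If $\dd_N$ is defined by $\tr P$, then in degree $n$
\[
\tr\circ\,\dd=(-1)^n\,\dd_N\circ\tr,\qquad \tr\circ\,\td=\dd_N\circ\tr .
\]
Moreover, $\tr$ descends to a map $\Gamma(\cV)\to\Gamma(V)$.
\end{theorem}

Thus all four cohomologies of Section~\ref{S2} map to their commutative
counterparts. By invariance, the cochains $\tr Q$ also restrict to $V^G$.

\subsection{Proof of Theorem~\ref{T:rep}}
Let $T$ be the free commutative differential algebra on variables $\theta_{ij}$,
$1\leq i,j\leq N$, with $\theta$ ranging over the letters. Put $S=V\otimes T$. The
rules $a\mapsto(a_{ij})$ and $\theta\mapsto(\theta_{ij})$ define a morphism
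$\cR\to\Mat_N(S)$, hence maps $\tr:\cR\to S$ and $\tr:\g\to S_\sharp$.

\smallskip
\underline{Step i: commutative test variables.}
Let $\Omega_S$ be spanned by the symbols $s\,Du$, for $s\in S$ and $u\in V$, subject
to \eqref{E:rel}. Evaluate a commutative cochain by
\[
c(s_1Du_1,\dots,s_nDu_n)=c(u_1,\dots,u_n)\langle s_1,\dots,s_n\rangle,
\]
where $\lambda_k$ acts as $\partial$ on $s_k$, and apply $\tint$ if $c\in C^n(V)$.
Exactly as in Lemmas~\ref{L:test} and~\ref{L:dict}, evaluation on distinct variables
of $T$ is injective, and the axioms for $c$ say that we get an alternating map on
$\Omega_S$.

The space $S_\sharp$ is spanned by the $\tint ut$ with $u\in V$ and $t\in T$. Put
$D\tint ut=t\,Du$ and $\hat c(g_1,\dots,g_n)=c(Dg_1,\dots,Dg_n)$. For $g=\tint ut$,
let $\xi_g$ be the $T$-linear derivation of $S$ with
$\xi_g(v)=\{u_\lambda v\}\langle t\rangle$, and put $[g,g']=\xi_g(g')$. Then
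\begin{equation}\label{E:comm}
\widehat{\dd_Nc}=\dCE\,\hat c .
\end{equation}
Indeed, for $g_k=\tint u_kt_k$ we have
$[g_i,g_j]=\tint\{{u_i}_{\lambda}u_j\}\langle t_i\rangle t_j$. So \eqref{E:CE} is
\eqref{E:dN} term by term, with $\lambda_i+\lambda_j$ standing for $\partial$ acting
on a product of derivatives of $t_i$ and $t_j$.

\smallskip
\underline{Step ii: the trace of a cochain.}
Define $\Omega_{\Mat}$ like $\Omega$, with $\Mat_N(S)$ in place of $\cR$. Over a base
$B$, add the relations $E\,De_s=0$. Then
\[
\tr:\Omega_{\Mat}\to\Omega_S,\qquad \tr(E\,Da)=\sum_{i,j}E_{ji}\,Da_{ij},
\]
is an isomorphism. Indeed, the first relation in \eqref{E:rel} turns $S\otimes V$ into
$S\otimes_V\Omega^1_V$. This module is presented by the $Da_{ij}$ and the
differentials of the defining relations of $V$, which are the matrix entries of the
first relation in \eqref{E:rel} (and of $De_s=0$). The second relation divides by the
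image of $\partial$, so it need only be imposed on the spanning elements $s\,Da_{ij}$.

A cochain $F$ on $\cV$ can be evaluated on $\Omega_{\Mat}$ by \eqref{E:eval}. Define
\[
(\tr F)(\tr\omega_1,\dots,\tr\omega_n)=\tr\big(F\al(\omega_1,\dots,\omega_n)\big),
\qquad\omega_k\in\Omega_{\Mat}.
\]
This is an alternating map on $\Omega_S$, and its value on the $s_kDu_k$ is a
polydifferential expression in the $s_k$ with coefficients in $V$. By Step~i, it is a
commutative cochain. Taking multiples of matrix units for the coefficients of the
$\omega_k$ gives the formulas in the theorem. Since the trace is invariant under
conjugation, $\tr F$ is $G$-invariant. Since it is cyclic and commutes with $\partial$,
the map $\tr$ descends to $\Gamma(\cV)\to\Gamma(V)$.

\smallskip
\underline{Step iii: the differentials.}
The Leibniz rule gives $D\tr f=\tr Df$ for $f\in\g$, so
\[
\widehat{\tr F}(\tr f_1,\dots,\tr f_n)=\tr\widehat F(f_1,\dots,f_n).
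\]
For $F=P$ this reads $[\tr f,\tr g]=\tr[f,g]$. Taking $g=\tint b\theta$ with a new
letter $\theta$ yields $\xi_{\tr f}(b_{ij})=(\xi_fb)_{ij}$, whence
$\xi_{\tr f}\circ\tr=\tr\circ\,\xi_f$ on $\cR$. Thus $\tr$ intertwines every ingredient
of \eqref{E:CE}.

Let $F'=\td F$ or $F'=(-1)^n\dd F$, according to the type of $F$. By \eqref{E:comm}
and Proposition~\ref{P:CE},
\begin{align*}
\widehat{\dd_N\tr F}(\tr f_1,\dots,\tr f_{n+1})
&=\tr\,(\dCE\widehat F)(f_1,\dots,f_{n+1})\\
&=\widehat{\tr F'}(\tr f_1,\dots,\tr f_{n+1}).
\end{align*}
For a test tuple, $\tr f_k=\sum_{i,j}\tint(a_k)_{ij}(\theta_k)_{ji}$, and the
$(\theta_k)_{ji}$ are distinct variables. So the cochains $\dd_N\tr F$ and $\tr F'$
agree on the generators of $V$, and hence they are equal. \qed

\section{Relation to the cohomology of Pichereau and Van de Weyer}\label{S4}

\subsection{Statement}
We now work in the Poisson case. A double derivation is a derivation
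$\Delta:\cA\to\cA\otimes\cA$ for the outer bimodule structure. Those vanishing on $B$
form a bimodule for $(b\Delta c)(a)=\Delta(a)'c\otimes b\Delta(a)''$, whose tensor
algebra over $\cA$ is denoted $\TA$. There is a morphism of graded algebras
\[
j:\TA\to\tG(\cA),\qquad j(a)=a,\quad (j\Delta)(a)=\Delta(a)''\otimes\Delta(a)' .
\]
The map $\mu:(\TA)_\sharp\to C(\cA)$ of \cite[\S4.1]{VdB} is, by its defining formula,
$\mu=\pr\circ j$.

Assume that Van den Bergh's double Schouten--Nijenhuis bracket $\dSN{-,-}$ on $\TA$ is
defined, as it is when $\cA$ is finitely generated over $B$ \cite[\S3.2]{VdB}. For
$\Pi\in(\TA)_2$, the map $\dd_\Pi=\mult\dSN{\Pi,-}$ is an odd derivation of $\TA$, and
it induces the operator of \cite{PV} on $(\TA)_\sharp$.

\begin{theorem}\label{T:PV}
If $P=\mu(\Pi)$, then $\mu\circ\dd_\Pi=(-1)^n\,\dd\circ\mu$ in degree $n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:PV}}
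By Theorem~\ref{T:main}(c) it suffices to show that $j\circ\dd_\Pi=\td\circ j$. Both
sides are odd derivations along $j$, so we only need to check generators. By linearity
let $\Pi=\delta_1\delta_2$. Write $\sum^\pm$ for the value at
$(\alpha,\beta)=(\delta_1,\delta_2)$ minus the value at $(\delta_2,\delta_1)$. Then
\[
\dsq{a,b}=\textstyle\sum^\pm\beta(b)'\alpha(a)''\otimes\alpha(a)'\beta(b)'' .
\]
By definition, $\dSN{\alpha,b}=\alpha(b)$ and
$\dSN{\alpha,\Delta}=\varphi\otimes v+w\otimes\psi$, where $v,w\in\cA$ and the double
derivations $\varphi,\psi$ satisfy
\begin{align*}
\varphi(a)'\otimes v\otimes\varphi(a)''&=(\alpha\otimes\Id)\Delta(a)-(\Id\otimes\Delta)\alpha(a)=:L(a),\\
\psi(a)'\otimes w\otimes\psi(a)''&=(\Id\otimes\alpha)\Delta(a)-(\Delta\otimes\Id)\alpha(a)=:R(a).
\end{align*}
The graded Leibniz rule in the first argument of $\dSN{-,-}$ gives
\[
\dd_\Pi b=\textstyle\sum^\pm\beta(b)'\,\alpha\,\beta(b)'',\qquad
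\dd_\Pi\Delta=\sum^\pm(\varphi\,\beta\,v-w\,\beta\,\psi).
\]
Hence $(j\dd_\Pi b)(a)=\dsq{a,b}=(\td b)(a)$. Moreover
$(j\dd_\Pi\Delta)(a,b)=\sum^\pm(\Phi L(a)-\Psi R(b))$, where
\[
\Phi(x\otimes y\otimes z)=z\otimes x\beta(b)''\otimes\beta(b)'y,\qquad
\Psi(x\otimes y\otimes z)=y\beta(a)''\otimes\beta(a)'z\otimes x .
\]
On the other hand, with $u=\dsq{a,b}$, the three terms of $(\td j\Delta)(a,b)$ are
\begin{align*}
\dsq{a,\Delta(b)''}\otimes\Delta(b)'&=\textstyle-\sum^\pm\Psi(\Id\otimes\alpha)\Delta(b),\\
-\Delta(a)''\otimes\dsq{b,\Delta(a)'}&=\textstyle\sum^\pm\Phi(\alpha\otimes\Id)\Delta(a),\\
-\Delta(u')''\otimes u''\otimes\Delta(u')'
&=\textstyle\sum^\pm\big(\Psi(\Delta\otimes\Id)\alpha(b)-\Phi(\Id\otimes\Delta)\alpha(a)\big).
\end{align*}
Here we used that exchanging $\alpha$ and $\beta$ changes the sign of $\sum^\pm$ and,
in the last line, the Leibniz rule for $\Delta$ on $u'=\beta(b)'\alpha(a)''$. The three
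lines add up to $\sum^\pm(\Phi L(a)-\Psi R(b))$. \qed

\section{The double quasi-Poisson case}\label{S5}

We remain in the Poisson case, with $B=\oplus_s\kk e_s$. Put
$\Delta_s(a)=ae_s\otimes e_s-e_s\otimes e_sa$. A $B$-linear double bracket $P$ is
\emph{quasi-Poisson} if its triple bracket $J=\Cyc(P\diamond P)$ is a linear
combination of the $\mu(\Delta_s^3)$; see \cite[\S5]{VdB} and \cite[\S5.2]{FV}. Among
the results above, only Theorem~\ref{T:main}(b) needs the Jacobi identity in the
Poisson case. It has the following replacement, which is \cite[Prop.~5.11]{FV}.

\begin{proposition}
If $P$ is quasi-Poisson, then $\dd^2Q=0$ for every $B$-linear $Q\in C^n(\cA)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{P:CE} applied to $Q=P$, the map
$\widehat J=\widehat P\circ\widehat P$ is the Jacobiator of the bracket on $\g$. For any
skewsymmetric bracket with Jacobiator $\widehat J$ and any $\g$-valued $c$, one has
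$\dCE^2c=\widehat J\circ c-c\circ\widehat J$ \cite{NR}. Fix $s$ and put
$\varepsilon=\widehat{j\Delta_s}$, so that $\varepsilon(f)=\sum e_s(ra-ar)e_s$ if
$Df=\sum r\,Da$. By \eqref{E:p}, $\widehat J$ is a linear combination of the maps
$K=\tint\varepsilon\wedge\varepsilon\wedge\varepsilon$. So it suffices to show that
$K\circ\widehat Q=\widehat Q\circ K$ on test tuples. For $n=0$ both sides vanish, since
$\varepsilon(\tint a)=0$.

For $n\geq1$, let $\zeta(f_1,\dots,f_{n-1})$ be the vector field inducing
$\widehat Q(f_1,\dots,f_{n-1},-)$. The operator
$\mathcal Lc=\zeta\wedge c-\iota_{\widehat Q}\,c$ is a derivation of the wedge product,
and
\[
\tint\mathcal L(\varepsilon\wedge\varepsilon\wedge\varepsilon)=\widehat Q\circ K-K\circ\widehat Q .
\]
It is therefore enough that $\mathcal L\varepsilon$ vanishes on test tuples. Let
$w=Q(a_1,\dots,a_n)\langle\theta_1,\dots,\theta_{n-1}\rangle$, and write
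$w\theta_n=c_1r$ as in Lemma~\ref{L:key}. That lemma and the $B$-linearity of $Q$ give
\[
\iota_{\widehat Q}\,\varepsilon=\Alt\,e_s(rc_1-c_1r)e_s,\qquad
\zeta\wedge\varepsilon=\Alt\,e_s(\theta_nw-w\theta_n)e_s .
\]
By skewsymmetry of $Q$, replacing the test tuple by $(f_2,\dots,f_n,f_1)$ turns
$\theta_nw$ into $(-1)^{n-1}rc_1$. Hence $\Alt(\theta_nw)=\Alt(rc_1)$, and
$\mathcal L\varepsilon=0$ on test tuples.
\end{proof}

\begin{thebibliography}{DSKV}

\bibitem[BKV]{BKV} B.~Bakalov, V.~G.~Kac, A.~A.~Voronov, \emph{Cohomology of conformal
algebras}, Comm. Math. Phys. \textbf{200} (1999), 561--598.

\bibitem[Ch]{Ch} S.~Chemla, \emph{Differential calculus over double Lie algebroids},
arXiv:1712.05619.

\bibitem[CE]{CE} C.~Chevalley, S.~Eilenberg, \emph{Cohomology theory of Lie groups and
Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Poisson structures on moduli spaces of
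representations}, J. Algebra \textbf{325} (2011), 205--215.

\bibitem[DSK]{DSK} A.~De Sole, V.~G.~Kac, \emph{The variational Poisson cohomology},
Jpn. J. Math. \textbf{8} (2013), 1--145.

\bibitem[DSKV]{DSKV} A.~De Sole, V.~G.~Kac, D.~Valeri, \emph{Double Poisson vertex
algebras and non-commutative Hamiltonian equations}, Adv. Math. \textbf{281} (2015),
1025--1099.

\bibitem[FV]{FV} M.~Fairon, D.~Valeri, \emph{Double Poisson (vertex) algebra
cohomology}, arXiv:2509.21232.

\bibitem[GS]{GS} V.~Ginzburg, T.~Schedler, \emph{Differential operators and BV
structures in noncommutative geometry}, arXiv:0710.3392.

\bibitem[IKV]{IKV} N.~Iyudu, M.~Kontsevich, Y.~Vlassopoulos, \emph{Pre-Calabi-Yau
algebras and double Poisson brackets}, arXiv:1906.07134.

\bibitem[KR]{KR} M.~Kontsevich, A.~Rosenberg, \emph{Noncommutative smooth spaces}, The
Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000, 85--108.

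\bibitem[LV]{LV} J.~Leray, B.~Vallette, \emph{Pre-Calabi--Yau algebras and homotopy
double Poisson gebras}, arXiv:2203.05062.

\bibitem[NR]{NR} A.~Nijenhuis, R.~W.~Richardson, \emph{Deformations of Lie algebra
structures}, J. Math. Mech. \textbf{17} (1967), 89--105.

\bibitem[OS]{OS} P.~J.~Olver, V.~V.~Sokolov, \emph{Integrable evolution equations on
associative algebras}, Comm. Math. Phys. \textbf{193} (1998), 245--268.

\bibitem[PV]{PV} A.~Pichereau, G.~Van de Weyer, \emph{Double Poisson cohomology of path
algebras of quivers}, J. Algebra \textbf{319} (2008), 2166--2208.

\bibitem[Sa]{Sa} N.~Safonkin, \emph{What is a double star-product?}, arXiv:2506.00699.

\bibitem[TZ]{TZ} Y.~Tan, Y.~Zheng, \emph{Double Poisson pseudoalgebras over
cocommutative Hopf algebras}, arXiv:2612.16816.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math.
Soc. \textbf{360} (2008), 5711--5769.

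\bibitem[XB]{XB} Z.~Xu, C.~Bai, \emph{Controlling graded Lie algebras and cohomologies
of double Lie algebras}, arXiv:2609.27420.

\bibitem[ZT]{ZT} Y.~Zheng, Y.~Tan, two manuscripts on the graded Lie algebras attached
to double Poisson algebras and double Poisson vertex algebras, as described in
\cite[\S\S4.2, 7.2, 10.5]{FV}.

\end{thebibliography}

\end{document}
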